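\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\M}{\mathbb{M}}
\newcommand{\orb}{\mathbb{O}}
\newcommand{\Jac}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\ann}{\operatorname{ann}}

\begin{document}

\title{Semilinear clannish algebras arising from\\ punctured surfaces with orbifold points}
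\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett-Tennenhaus and Labardini-Fragoso related the Jacobian algebras of unpunctured and once-punctured closed surfaces with orbifold points to semilinear clannish algebras. We allow any number of punctures and any non-degenerate species with potential, and determine exactly when the Jacobian algebra is Morita-equivalent to a semilinear clannish algebra. We also show that non-degenerate species with potential exist for all weights, except precisely on closed surfaces with at least two punctures and an odd number of orbifold points of weight $1$. This answers a question of Geuenich and Labardini-Fragoso.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The indecomposable modules over Crawley-Boevey's \emph{clannish algebras} \cite{CB} can be listed by means of strings and bands. Bennett-Tennenhaus--Crawley-Boevey \cite{BTCB} extended this list to \emph{semilinear clannish algebras}, in which each arrow twists the scalars by an automorphism.

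Such algebras occur in cluster theory. Let $\Sigma$ be a surface with a set $\M$ of marked points, a set $\orb$ of orbifold points, and weights $\omega:\orb\to\{1,4\}$. Felikson--Shapiro--Tumarkin \cite{FeST} attach to each triangulation $\tau$ a skew-symmetrizable matrix, or equivalently a weighted quiver $Q(\tau,\omega)$. Geuenich--Labardini-Fragoso realized $Q(\tau,\omega)$ by a non-degenerate species with potential in two settings: for $\omega\equiv4$ with punctures allowed \cite{GLF1}, and for arbitrary $\omega$ when $\Sigma$ is unpunctured or once-punctured closed \cite{GLF2}. For the latter surfaces, the main theorem of Bennett-Tennenhaus--Labardini-Fragoso \cite[Theorem 1]{BTLF} is a Morita equivalence between the Jacobian algebra and a semilinear clannish algebra. The other surfaces are left out of \cite{BTLF} for two reasons: non-degenerate species with potential were not known on them for arbitrary weights, and the equivalence typically fails there.

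The aim of this paper is to settle both points. A few small surfaces are excluded throughout (see \S\ref{subsec:triang}); among the surfaces of the kind considered in \cite{BTLF}, these are the ones excluded there. We write $N$ for the total number of punctures and orbifold points. The \emph{once-marked torus} is the torus with one boundary component, one marked point and $N=0$.

\begin{thmintro}\label{thm:main}
Let $\Sigma$ be any surface with weighted orbifold points other than the once-marked torus, let $\tau$ be a triangulation, and let $(A,W)$ be any non-degenerate species with potential realizing $Q(\tau,\omega)$. The Jacobian algebra $\Jac(A,W)$ is Morita-equivalent to a semilinear clannish algebra if and only if one of the following holds:
\begin{enumerate}[\rm(a)]
\item every puncture is enclosed by a self-folded triangle of $\tau$;
\item $\Sigma$ is a once-punctured $n$-gon with $\orb=\varnothing$, and either $n\le4$ or $\tau$ joins the puncture to all $n$ vertices;
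\item $\Sigma$ is a monogon with $N=2$;
\item $\Sigma$ is a twice-punctured digon with $\orb=\varnothing$, and $\tau$ joins each puncture to both vertices.
\end{enumerate}
\end{thmintro}

Morita equivalences are linear over the ground field; our conventions on fields and on semilinear clannish algebras are in Section \ref{sec:background}. Every surface with non-empty boundary has a triangulation satisfying (a), and for unpunctured surfaces (a) is vacuous. The once-marked torus has to be excluded, because over $\mathbb{C}$ it has one non-degenerate potential with gentle Jacobian algebra and one with wild Jacobian algebra \cite{GLFS}. No closed surface is on the list. In particular, the once-punctured closed case of \cite[Theorem 1]{BTLF} holds only after completing the clannish algebra; see Remark \ref{rem:completion}.

It is asked in \cite{GLF2} whether the constructions of that paper extend to all punctured surfaces. There turns out to be exactly one obstruction.

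\begin{thmintro}\label{thm:existence}
Let $\tau$ be a triangulation of a surface $\Sigma$ with weighted orbifold points.
\begin{enumerate}[\rm(1)]
\item $Q(\tau,\omega)$ is realized by a non-degenerate species with potential if and only if $\partial\Sigma\neq\varnothing$, or $|\M|=1$, or the number of orbifold points of weight $1$ is even.
\item If $\partial\Sigma\neq\varnothing$ and $\Sigma$ is not the once-marked torus, then a species realizing $Q(\tau,\omega)$ has at most one non-degenerate potential up to right-equivalence, and the Jacobian algebra of such a potential is finite-dimensional.
\end{enumerate}
\end{thmintro}

Let us describe the contents of the paper and the earlier work that it uses. Section \ref{sec:background} recalls species with potential and their behavior under extension of scalars. In Section \ref{sec:surfaces} we lift triangulations to branched double covers; these lifts are among the unfoldings of \cite[\S12]{FeST}. In Section \ref{sec:algebras} we define a semilinear clannish algebra $\Lambda(\tau,\xi)$ and exhibit a Jacobian algebra as a full corner of its completion. This replaces the block-by-block comparison of \cite{BTLF}. The idea of encoding a self-folded triangle by a special loop comes from \cite{GLFS,QZ}, where $\orb=\varnothing$.

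Theorem \ref{thm:existence} is proved in Section \ref{sec:nondeg}. For quivers, non-degeneracy is due to Labardini-Fragoso \cite{LF1,LF4} and uniqueness to Gei\ss--Labardini-Fragoso--Schr\"oer \cite{GLFS}. For unpunctured surfaces, uniqueness is proved in \cite[\S11]{GLF2}. We borrow the rewriting of cycles from these papers and from Ladkani \cite{La}. Recently Fei \cite{Fei} gave a general criterion for a species over $\mathbb{C}((t))$ to have a non-degenerate potential, also by splitting the vertex fields. Our potentials are explicit and exist over finite fields as well.

Section \ref{sec:clannish} treats the converse over an algebraically closed field. Its first step uses the Gorenstein property, as Garcia Elsener \cite{GE} does for monomial algebras. Theorem \ref{thm:main} is proved in Section \ref{sec:main}.

\section{Algebraic background}\label{sec:background}

\subsection{Field extensions}

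Fix fields $F\subseteq L\subseteq E$ of characteristic different from $2$. We assume that $E/F$ is cyclic Galois, that both steps have degree at most $2$, and that $F$ contains a primitive $[E:F]$-th root of unity. Put $H=\Gal(L/F)$. If $L\neq F$, write $H=\{1,\theta\}$. If $E\neq L$, write $E=L(\sqrt u)$. The setting of \cite[\S6.2]{BTLF} is the case $L\neq F$, and that of \cite[\S6.3]{BTLF} is the case $L=F$. Paths are composed from right to left, and all Morita equivalences are $F$-linear.

\subsection{Species with potential}

We follow \cite[\S3]{GLF1}. Let $R=\prod_kF_k$ be a finite product of fields $F_k\in\{F,L,E\}$, with idempotents $e_k$. A \emph{species} is a finite-dimensional $R$-$R$-bimodule $A$ on which $F$ acts centrally and with $e_kAe_k=0$ for all $k$. It is a direct sum of simple bimodules $F_j^g\otimes_{F_j\cap F_k}F_k$ with $g\in\Gal(F_j\cap F_k/F)$. Drawing an arrow $k\to j$ for each summand gives the weighted quiver that $A$ \emph{realizes}. We call $A$ \emph{$2$-acyclic} if this quiver has no $2$-cycles.

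A \emph{potential} is an element $W\in\prod_{n\geq2}A^{\otimes n}$ of the complete tensor ring, taken modulo the closed span of the commutators. The pair $(A,W)$ is a \emph{species with potential}, or SP. For a bimodule map $\phi:A\to R\otimes_FR$, written $\phi(a)=\sum a'\otimes a''$, put
\begin{equation}\label{eq:derivative}
\partial_\phi(a_1\cdots a_n)=\sum_{i=1}^n\sum a_i''\,a_{i+1}\cdots a_na_1\cdots a_{i-1}\,a_i'.
\end{equation}
The \emph{Jacobian algebra} $\Jac(A,W)$ is the quotient of the complete tensor ring by the closed ideal $J(W)$ generated by all $\partial_\phi W$. The cyclic derivatives of \cite[Definition 3.11]{GLF1} are the $\partial_\phi$ for a set of bimodule generators $\phi$, one for each arrow, so they generate the same ideal. A \emph{right-equivalence} is an isomorphism of complete tensor rings that fixes $R$ and matches the potentials. An \emph{isomorphism} of species or SPs may in addition act on each $F_k$ by an $F$-automorphism.

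Let $A$ be $2$-acyclic. The \emph{premutation} at $k$ replaces $e_kA$ and $Ae_k$ by their duals, adds the bimodule $Ae_k\otimes_{F_k}e_kA$ of composite arrows, and adds to $W$ the canonical cubic element pairing the composite arrows with the duals. The \emph{mutation} $\mu_k(A,W)$ is the reduced part of the premutation. It is well defined and involutive up to right-equivalence, and when it is $2$-acyclic it realizes the mutated weighted quiver \cite[\S3]{GLF1}. An SP is \emph{non-degenerate} if it is $2$-acyclic and stays so under all sequences of mutations. For $F=E$ this is the theory of quivers with potential (QPs) of \cite{DWZ}.

\subsection{Extension of scalars}

The ring $E\otimes_FR$ is a product of copies of $E$, one for each $F$-embedding $F_k\to E$. So $E\otimes_F(A,W)$ is a QP over $E$. We denote its quiver by $Q_A$, and say that the embeddings of $F_k$ are the vertices \emph{over} $k$.

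\begin{lemma}\label{lem:basechange}
Let $(A,W)$ be an SP.
\begin{enumerate}[\rm(1)]
\item The numbers of arrows between the vertices of $Q_A$ determine the $R$-$R$-bimodule $A$, and $E\otimes_F\Jac(A,W)$ is the Jacobian algebra of $E\otimes_F(A,W)$.
\item If $A$ is $2$-acyclic, then $E\otimes_F\mu_k(A,W)$ is right-equivalent to the QP obtained from $E\otimes_F(A,W)$ by mutating once at each vertex over $k$. If its quiver is $2$-acyclic, it is obtained from $Q_A$ by the corresponding quiver mutations.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the Noether--Deuring theorem and from \eqref{eq:derivative}, since $E\otimes_F-$ commutes with $\Hom$ and with completion.

Duals, tensor products and canonical elements also commute with $E\otimes_F-$. No path of length $1$ or $2$ joins two vertices over $k$. Hence the premutation at $k$ becomes the composite of the premutations at these vertices, and none of them affects the arrows at the others. A splitting into reduced and trivial parts remains one over $E$. Premutation respects right-equivalence and trivial summands, and reduced parts are unique \cite[Theorems 4.6 and 5.2]{DWZ}. So we may reduce after each premutation or only at the end. Reduction removes only pairs of opposite arrows, which gives the last assertion.
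\end{proof}

\subsection{Semilinear clannish algebras}

We use the definition of \cite[\S2.4]{BTLF}. Let $K/F$ be a finite cyclic extension and $\Gamma$ a quiver with an automorphism $\sigma_a\in\Gal(K/F)$ for each arrow. The semilinear path algebra $K_\sigma\Gamma$ has the paths as a $K$-basis, with $a\lambda=\sigma_a(\lambda)a$. Some loops $s$ are declared \emph{special} and carry a monic quadratic $q_s\in K[x;\sigma_s]$; the other arrows are \emph{ordinary}. Let $Z$ be a set of paths of length at least $2$, none of which starts or ends with a special loop or contains the square of one. The quotient of $K_\sigma\Gamma$ by $Z$ and all $q_s(s)$ is \emph{semilinear clannish} if:
\begin{itemize}
\item at most two arrows start, and at most two arrows end, at each vertex;
\item for each ordinary arrow $a$, at most one path $ba$ and at most one path $ab$ of length $2$ lie outside $Z$.
\end{itemize}
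We always require that each $q_s$ be normal, have non-zero constant term, and define a semisimple quotient of $K[x;\sigma_s]$. These are the hypotheses of the classification in \cite{BTCB}, and all the algebras attached to triangulations in \cite{BTLF} satisfy them. A path is \emph{permitted} if it contains no element of $Z$ and no square of a special loop. The permitted paths form a $K$-basis \cite{BTCB}.

\section{Triangulations of punctured surfaces and their covers}\label{sec:surfaces}

\subsection{Triangulations}\label{subsec:triang}

Surfaces, arcs, (ideal) triangulations and flips are as in \cite[\S4]{FeST} and \cite[\S2.1]{GLF1}. Thus $\Sigma$ is compact, connected and oriented, $\M\neq\varnothing$ meets every boundary component, and the \emph{punctures} are the interior marked points. An $n$-gon is a disc with $n$ marked points on its boundary. We exclude closed spheres with $N\le4$, monogons with $N\le1$, and digons and triangles with $N=0$. We assume that $L\ne F$ if some orbifold point has weight $1$, and that $E\neq L$ if some orbifold point has weight $4$.

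Each orbifold point lies on one arc of a triangulation $\tau$, which is called \emph{pending} and counts as one side of the triangle containing it. A self-folded triangle consists of a \emph{loop} and a \emph{folded side}; the other triangles are \emph{proper}. Pending arcs and loops of self-folded triangles are \emph{special}. Arcs that are neither special nor folded sides are \emph{regular}. By our exclusions, a proper triangle has three distinct sides, not all special. A special arc is a side of exactly one proper triangle, and a regular arc is a side of exactly two. A proper triangle is \emph{interior} if all its sides are arcs.

The \emph{valency} of a puncture is the number of ends of arcs at it. The punctures of valency $1$ are those enclosed by self-folded triangles; we call the others \emph{essential}. Following \cite{QZ}, we call $\tau$ \emph{admissible} if it has no essential puncture. If $\Sigma$ is closed and $\tau$ has $m$ proper triangles and $r$ essential punctures, then $r\geq1$, and Euler's formula gives
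\begin{equation}\label{eq:euler}
m-r=N-2\chi(\Sigma)>0.
\end{equation}

\subsection{The weighted quiver of a triangulation}

The quiver $\oQ=\oQ(\tau)$ has the regular and special arcs as vertices. It has one arrow, oriented clockwise, for each corner of a proper triangle formed by two arcs. Adding a loop $s_k$ at each special arc $k$ gives $\hQ(\tau)$.

Let $a$ and $b$ be arrows of $\oQ$ such that $a$ ends and $b$ starts at $k$. If they lie in the same triangle, we call the path $ba$ an \emph{$f$-step}. A \emph{$g$-step} is a path $ba$ with $a,b$ in different triangles, or a path $bs_ka$ with $k$ special. A $g$-step passes from a corner to the next corner of a proper triangle around the same marked point. So each essential puncture $p$ is surrounded by a cycle $C_p$ of $g$-steps, and the powers of these cycles are the only cycles made of $g$-steps. Let $n_p$ be the number of arrows of $\oQ$ in $C_p$. The arrows of a $2$-cycle of $\oQ$ lie in different triangles. Hence the $2$-cycles of $\oQ$ are exactly the $C_p$ with $p$ of valency $2$.

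Put $F_k=F$ or $E$ if $k$ is pending of weight $1$ or $4$ respectively, and $F_k=L$ otherwise. The weighted quiver $Q(\tau,\omega)$ has vertex set $\tau$ and weights $[F_k:F]$. It arises from $\oQ$ as follows: delete the $2$-cycles, double each arrow between pending arcs of equal weight, and add each folded side as a duplicate of its loop. For $\orb=\varnothing$ its underlying quiver is the quiver $Q(\tau)$ of \cite{FST}.

Flips correspond to mutations of these quivers, and any two triangulations are connected by flips (\cite[Proposition 4.8]{FST}, \cite[\S4]{FeST}). A folded side cannot be flipped, but mutation there is mutation at its loop after the names of the two arcs have been exchanged. For the same reason, tagged triangulations give no further weighted quivers.

Call $\tau$ \emph{standard} if it is admissible, or if $\Sigma$ is closed and $\tau$ has exactly one essential puncture. Call $\tau$ \emph{simple} if no two proper triangles share two arcs, that is, if $\oQ$ has neither $2$-cycles nor parallel arrows.

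\begin{lemma}\label{lem:simple}
Every surface has a standard triangulation, and on a closed surface its essential puncture can be prescribed. There is a simple standard triangulation unless $\Sigma$ is the once-marked torus, the annulus with two marked points and $N=0$, or a closed torus with $N\le2$.
\end{lemma}

\begin{proof}
Regard all punctures (all but one, if $\Sigma$ is closed) as orbifold points, triangulate, and replace the new pending arcs by self-folded triangles. The result is standard. Flipping a regular arc preserves this property. In a standard triangulation an essential puncture has $n_p=3m\geq6$, by \eqref{eq:euler}.

Call a pair of proper triangles \emph{bad} if they share two arcs. We show how to reduce the number of bad pairs. As there are no $2$-cycles, a bad pair has sides $(i,j,k)$ and $(i,j,k')$ in clockwise order. If $k=k'$, then $\Sigma$ is a closed torus with $N=1$. If $k$ or $k'$ were special, some $n_p$ would be $3$. If both are boundary segments, $\Sigma$ is the annulus. So we may assume that $k\neq k'$ is regular, with second triangle $\triangle$.

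Suppose that $k'$ is not a side of $\triangle$, and flip $k$. Each new triangle shares one arc with the other new triangle and one with $(i,j,k')$, and its third side belongs to neither of these. So it lies in no bad pair, and the number of bad pairs has dropped.

Suppose that $\triangle$ has sides $k,k',l$. Then the three triangles form a one-holed torus bounded by $l$. If $l$ is a boundary segment or a special arc, then $\Sigma$ is the once-marked torus or a closed torus with $N=2$. Otherwise flip $l$. As before, the two new triangles lie in no bad pair, and we are in the previous case.
\end{proof}

\subsection{Covers}

A \emph{cover} is a possibly disconnected branched covering $\wt\Sigma\to\Sigma$ with $|H|$ sheets whose branch points are all the orbifold points of weight $1$ and possibly some punctures. It is a \emph{coloring} if no puncture is a branch point. Double covers with prescribed branch points correspond to homomorphisms from the first homology of the complement to $\mathbb{Z}/2$ that are non-zero on the small loops around these points. Hence:
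\begin{equation}\label{eq:parity}
\text{a coloring exists if and only if $\partial\Sigma\neq\varnothing$ or $|\omega^{-1}(1)|$ is even.}
\end{equation}

We view $\wt\Sigma$ as a surface without orbifold points, marked at the preimages of $\M\cup\omega^{-1}(4)$. For a coloring, the Riemann--Hurwitz formula shows that $N-2\chi$ is multiplied by the degree on each component of $\wt\Sigma$. So is the number of boundary marked points. It follows that no component is one of the excluded surfaces.

Let $\tau$ be a triangulation in which all branch punctures are essential. It lifts to a triangulation $\wt\tau$. A non-pending arc has $|H|$ lifts. The preimage of a pending arc of weight $1$ is a single arc. Each lift of a pending arc of weight $4$ is completed to a self-folded triangle by adding a loop. Thus $[F_k:F]$ arcs lie over each $k\in\tau$.

\begin{defi}
A species $A$ with vertex set $\tau$ is \emph{modelled on} $\wt\tau$ if there is an isomorphism $Q_A\cong Q(\wt\tau)$ over $\tau$ under which, for each pending arc of weight $4$, two embeddings of $E$ that agree on $L$ go to the same self-folded triangle.
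\end{defi}

This property is unaffected by exchanging the names of a loop and its folded side.

\begin{lemma}\label{lem:covers}
Let $(A,W)$ be an SP with $A$ modelled on $\wt\tau$.
\begin{enumerate}[\rm(1)]
\item Any other species modelled on $\wt\tau$ is isomorphic to $A$.
\item $A$ is $2$-acyclic if and only if no branch puncture has valency $2$.
\item Let $A$ be $2$-acyclic and let $\tau'$ be the flip of $\tau$ at $k$. Suppose that the branch punctures are essential in $\tau'$ and that the quiver of $E\otimes_F\mu_k(A,W)$ is $2$-acyclic. Then the species of $\mu_k(A,W)$ is modelled on $\wt{\tau'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two identifications of the vertices over $k$ with arcs of $\wt\tau$ differ by an automorphism of $F_k$, up to exchanging the two arcs of some self-folded triangles. Such exchanges are automorphisms of $Q(\wt\tau)$. Now use Lemma \ref{lem:basechange}(1).

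(2) Arrows in both directions between the vertices over $i$ and those over $j$ come from lifts of a $2$-cycle $C_p$. If $p$ is not a branch point, these lifts form $2$-cycles and are deleted. If it is, they form a $4$-cycle around a puncture of valency $4$, and they survive.

(3) By Lemma \ref{lem:basechange}(2), it suffices to see that flipping each arc over $k$ once turns $\wt\tau$ into $\wt{\tau'}$. If $k$ is not pending, these arcs are the diagonals of the lifts of the quadrilateral around $k$. If $k$ has weight $1$, the arc over $k$ is the diagonal of the quadrilateral formed by the two lifts of its triangle. If $k$ has weight $4$, each lift of its triangle is a once-punctured digon. Flipping the loop and then the former folded side moves the self-folded triangle to the other vertex of the digon, as required.
\end{proof}

\section{Jacobian and semilinear clannish algebras associated to colored triangulations}\label{sec:algebras}

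In this section $\tau$ has no puncture of valency $2$. A \emph{cocycle} is a function $\xi:\oQ_1\to H$ whose product over the three arrows of each interior triangle is $1$. As in \cite{GLF2,BTLF}, the pair $(\tau,\xi)$ is a \emph{colored triangulation}.

\subsection{The semilinear clannish algebra}

Consider the semilinear path algebra of $\hQ(\tau)$ over $L$, with $\sigma_a=\xi_a$ for $a\in\oQ_1$ and with the following data at the special loops.
\[
\begin{array}{l|c|c|c}
k&\sigma_{s_k}&q_{s_k}&B_k=L[x;\sigma_{s_k}]/\langle q_{s_k}\rangle\\\hline
\text{pending of weight }1&\theta&x^2-1&\operatorname{End}_F(L)\\
\text{pending of weight }4&1&x^2-u&E\\
\text{loop of a self-folded triangle}&1&x^2-1&L\times L
\end{array}
\]
Let $\T$ be its quotient by all $q_{s_k}(s_k)$. Let $Z$ be the set of $f$-steps, and put $\Lambda(\tau,\xi)=\T/\langle Z\rangle$. Each arrow of $\oQ$ begins at most one $g$-step and ends at most one, so $\Lambda(\tau,\xi)$ is semilinear clannish. Its permitted paths involve only $g$-steps, so it is finite-dimensional if and only if $\tau$ is admissible. We grade these algebras by the number of ordinary arrows, and write $\widehat\Lambda(\tau,\xi)$ for the completion.

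\subsection{The Jacobian algebra}

Put $B_k=L$ for regular $k$, and $B=\prod_kB_k$. Then $\T$ is the tensor ring over $B$ of $M=\bigoplus_{a\in\oQ_1}M_a$, where $M_a=B_{h(a)}\otimes_LLa\otimes_LB_{t(a)}$. Let $\eps\in B$ be the idempotent with component $\frac12(1+s_k)$ at the pending arcs of weight $1$ and component $1$ elsewhere. Then $B\eps B=B$ and $\eps B\eps=R=\prod_{k\in\tau}F_k$, where the two factors of $L\times L$ belong to a loop and its folded side. Hence $\eps\T\eps$ is the tensor ring over $R$ of the species
\[
A(\tau,\xi)=\eps M\eps=\bigoplus_{a\in\oQ_1}A_a,\qquad A_a=\eps M_a\eps.
\]
We have $\dim_FA_a=[L:F]\,r_{h(a)}r_{t(a)}$, where $r_k=\dim_LB_k\eps$ is $2$ in the last two rows of the table and $1$ otherwise. It follows that $A(\tau,\xi)$ realizes $Q(\tau,\omega)$.

Let $W(\tau,\xi)$ be the sum of the cycles $\alpha\beta\gamma$ of the interior triangles. We base these cycles, and the cycles $C_p$, at regular arcs. They then lie in $\eps\T\eps$ and are potentials on $A(\tau,\xi)$.

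\begin{thm}\label{thm:corner}
We have $\Jac(A(\tau,\xi),W(\tau,\xi))\cong\eps\widehat\Lambda(\tau,\xi)\eps$. So this Jacobian algebra is Morita-equivalent to $\widehat\Lambda(\tau,\xi)$, which equals $\Lambda(\tau,\xi)$ when $\tau$ is admissible.
\end{thm}

\begin{proof}
Write $W=W(\tau,\xi)$. Formula \eqref{eq:derivative} makes sense in $\T$ for $B$-$B$-bimodule maps $\phi:M\to B\otimes_FB$. The elements $\partial_\phi W$ form a $B$-$B$-bimodule $D$, and clearly $D\subseteq BZB$.

Conversely, let $\alpha\beta\gamma$ be the cycle of an interior triangle. Let $z$ run through a basis of $L/F$ consisting of eigenvectors of $H$, and put $y=|H|^{-1}\sum_zz\otimes\xi_\alpha(z)^{-1}$. Then $y\lambda=\xi_\alpha(\lambda)y$ for $\lambda\in L$. So there is a map $\phi$ with $\phi(\alpha)=y$ that kills the other arrows. Since $\xi_\beta\xi_\gamma=\xi_\alpha$,
\[
\partial_\phi W=|H|^{-1}\sum_z\xi_\alpha(z)^{-1}\beta\gamma z=\beta\gamma.
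\]
Thus $D=BZB$.

The space $\eps D\eps$ consists of the $\partial_\phi W$ for which $\phi$ takes values in $B\eps\otimes_F\eps B$. As $B\eps B=B$, restriction identifies these $\phi$ with the $R$-$R$-bimodule maps $A(\tau,\xi)\to R\otimes_FR$. So $\eps D\eps$ is the space of cyclic derivatives of $W$ on $A(\tau,\xi)$. Using $B\eps B=B$ again, it generates the ideal $\eps\langle Z\rangle\eps$ of $\eps\T\eps$. Now complete.
\end{proof}

Write the cycle of an interior triangle as $\alpha\beta\gamma$ with $t(\alpha)=h(\beta)$ regular. A potential $V\in A_\alpha A_\beta A_\gamma$ is the same thing as a bimodule map
\[
\Hom_{R\text{-}R}(A_\gamma,R\otimes_FR)\to A_\alpha\otimes_LA_\beta,\qquad\phi\mapsto\partial_\phi V.
\]
We call $V$ \emph{perfect} if this map is bijective. The two spaces have equal dimension, and for $V=\alpha\beta\gamma$ the map is onto by the proof above. So $\alpha\beta\gamma$ is perfect. Moreover, if $V$ is perfect for any bimodule $A'_\gamma$ in place of $A_\gamma$, then some isomorphism $A'_\gamma\cong A_\gamma$ carries $V$ to $\alpha\beta\gamma$.

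\begin{remark}
On the surfaces of \cite{BTLF}, the algebra $\Lambda(\tau,\xi)$ is the semilinear clannish algebra defined there. The tables of cyclic derivatives in \cite[\S4]{BTLF} show that the potentials used there are sums of perfect ones. So the SPs of that paper are isomorphic to ours.
\end{remark}

\subsection{Passing to the cover}

If $\orb=\varnothing$ and $F=L=E=K$, then $\T$ is the path algebra $KQ(\tau)$, and $s_k$ is the difference of the trivial paths at a loop and at its folded side. In this case we write $W(\tau)$ for the potential.

\begin{lemma}\label{lem:lift}
Each cocycle $\xi$ determines a cover whose branch punctures are essential, and every such cover arises in this way. The species $A(\tau,\xi)$ is modelled on $\wt\tau$, and there is a graded isomorphism $E\otimes_F\eps\T\eps\cong EQ(\wt\tau)$ taking $W(\tau,\xi)$ to $W(\wt\tau)$. If the essential puncture $p$ is not a branch point, this isomorphism takes $C_p$ to $\sum_qx_qC_q$, where $q$ runs over the preimages of $p$ and $x_q\in E^\times$.
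\end{lemma}

\begin{proof}
Take $|H|$ copies of each proper triangle. Label the copies of each side $k$ by the pairs $(k,\eta)$ with $\eta\in H$, in such a way that each copy of a corner $a:j\to k$ joins sides $(j,\eta)$ and $(k,\eta\xi_a)$. The cocycle condition says exactly that this is possible. For regular $k$, glue the sides with equal labels. For $k$ pending of weight $1$, glue $(k,1)$ to $(k,\theta)$. For the other special $k$, attach a self-folded triangle to each $(k,\eta)$. This gives a cover and the triangulation $\wt\tau$. Conversely, given a cover, such a labelling of the sides of the lifted triangles defines a cocycle.

Since $E\otimes_FL=E^H$, the algebra $E\otimes_F\T$ is given by the lift of $\hQ(\tau)$ to the vertices $(k,\eta)$, with the lifted quadratic relations. If $k$ has weight $1$, the two lifts of $s_k$ are mutually inverse arrows between $(k,1)$ and $(k,\theta)$, and the component of $\eps$ is conjugate in $E\otimes_FB_k\cong E^{2\times2}$ to the trivial path at $(k,1)$. So passing to $E\otimes_F\eps\T\eps$ identifies these two vertices. The other special loops lift to loops, which we rescale to have square $1$; this is possible because $u$ and its conjugate are squares in $E$. We obtain the algebra $\T$ of $\wt\tau$ over $E$. The cycles in the statement become the sums of their lifts, up to the non-zero factors caused by rescaling the loops.
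\end{proof}

\section{Non-degenerate species with potential}\label{sec:nondeg}

\subsection{Surfaces without orbifold points}

In this subsection $\orb=\varnothing$, the triangulation $\tau$ has no puncture of valency $2$, and $K$ is any field of characteristic different from $2$. Modulo commutators, the degree $n\geq1$ part of $KQ(\tau)=\T$ is spanned by the cycles of $\hQ(\tau)$ that have $n$ ordinary arrows and no rotation containing some $s_k^2$. Such a cycle is a cyclic sequence of $n\geq3$ steps, each of type $f$ or $g$.

For a bimodule map $\psi:A\to A^{\otimes(n-2)}$ on a species $A$, let $\delta_\psi$ be the derivation of the tensor ring that extends $\psi$ and kills $R$.

\begin{lemma}\label{lem:fstep}
A cycle of degree $n$ with an $f$-step equals $\delta_\psi W(\tau)$ modulo commutators, for some $\psi$.
\end{lemma}

\begin{proof}
Rotate the cycle to the form $y\beta\gamma$, where $\alpha\beta\gamma$ is the cycle of a triangle. Let $\psi$ send the free generator $\alpha$ of $M_\alpha$ to $y$ and kill the other arrows.
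\end{proof}

\begin{prop}\label{prop:QP}
Suppose that $\tau$ is admissible, or that $\Sigma$ is closed and $n_p\geq4$ for all essential punctures $p$. Then $S=W(\tau)+\sum_px_pC_p$ is non-degenerate for all $x_p\in K^\times$.
\end{prop}

\begin{proof}
Let $\mathfrak m$ be the arrow ideal of the complete path algebra. Recall from \cite[\S6]{DWZ} that $\Def(S)$ is the quotient of $\mathfrak m$ by the closed span of $J(S)$ and the commutators.

\emph{Step 1: $\Def(S)$ is spanned by the $C_p$.} If $\tau$ is admissible, every cycle has an $f$-step, so $\Def(S)=0$. Let $\Sigma$ be closed. Each arrow $\alpha$ lies in one triangle $\alpha\beta\gamma$ and occurs once in one cycle $C_p$, which we rotate to $\alpha G$. So $\beta\gamma+x_pG\in J(S)$. Replacing $\beta\gamma$ by $G$ inside a cycle changes three consecutive steps by the rule
\[
(v,f,w)\ \longmapsto\ (\bar v,g^{n_p-2},\bar w),
\]
where the bar exchanges $f$ and $g$. Indeed, at a regular end the paths $G$ and $\beta\gamma$ use different triangles, and at a special end they differ by a factor $s_k$. The degree increases by $n_p-3\geq1$.

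Call a cycle \emph{mixed} if it has steps of both types. In a mixed cycle we can apply the rule with $v=g$, and we get a longer mixed cycle. By iteration, mixed cycles vanish in $\Def(S)$. The rule turns a cycle of $f$-steps into some $C_p$ or into a mixed cycle. For $l\geq2$ it produces $C_p^l$ from a mixed cycle with steps $f^3g^{(l-1)n_p}$. This proves Step 1.

\emph{Step 2: generic coefficients.} Let $K'=K(X_p)_p$ be the field of rational functions in one variable for each essential puncture. Let $D_p=\partial/\partial X_p$ act on the coefficients of potentials. Call a QP $(Q',S')$ over $K'$ \emph{versal} if the $D_pS'$ span $\Def(S')$. By Step 1, the potential $S_X=W(\tau)+\sum_pX_pC_p$ is versal.

Mutation preserves versality, for the following three reasons. If $\varphi$ is a right-equivalence, then $\varphi^{-1}D_p\varphi-D_p$ is a continuous $K'$-linear derivation that kills the trivial paths. It maps $S'$ into $J(S')$ modulo commutators, so $D_p(\varphi S')=\varphi(D_pS')$ in $\Def(\varphi S')$. Next, removing a trivial summand $\sum_ia_ib_i$ changes neither $\Def(S')$ nor $D_pS'$. Finally, the premutation of $S'$ is $[S']+\Delta$, where $[\,\cdot\,]$ rewrites paths in terms of composite arrows and $\Delta$ has constant coefficients. The map $w\mapsto[w]$ induces an isomorphism $\Def(S')\cong\Def([S']+\Delta)$ by \cite[Propositions 6.1 and 6.9]{DWZ}, and it sends $D_pS'$ to $D_p([S']+\Delta)$.

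A reduced versal QP is $2$-acyclic. Indeed, $D_pS'\in\mathfrak m^3$, and since there are no loops, all cycles occurring in elements of $J(S')$ have length at least $3$. So a $2$-cycle could not lie in the span of the $D_pS'$ in $\Def(S')$. Hence $S_X$ is non-degenerate. This finishes the admissible case.

\emph{Step 3: specialization.} Let $\Sigma$ be closed. By \eqref{eq:euler}, a finite extension of $K'$ contains an element $\lambda$ with $\lambda^m=\prod_p(\lambda X_p/x_p)$. The arrows of $\oQ$ are the edges of a connected bipartite graph whose vertices are the proper triangles and the essential punctures. Working along a spanning tree, we find scalars $\lambda_a$ whose product is $\lambda$ on each triangle and $\lambda X_p/x_p$ on each $C_p$; the equation for $\lambda$ is the only compatibility condition. Rescaling the arrows by the $\lambda_a$ takes $S$ to $\lambda S_X$. Mutation commutes with field extensions, and with multiplication of the potential by a non-zero scalar up to right-equivalence. So $S$ is non-degenerate.
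\end{proof}

\subsection{Existence}

\begin{prop}\label{prop:exist}
Let $\tau$ be standard and let $\xi$ be a cocycle whose cover is a coloring. If $\tau$ is admissible, then $W(\tau,\xi)$ is a non-degenerate potential on $A(\tau,\xi)$. If $\Sigma$ is closed, with essential puncture $p$, then $W(\tau,\xi)+C_p$ is one.
\end{prop}

\begin{proof}
Consider the SPs $(A,W)$ such that $A$ is modelled on the lift of some triangulation to this coloring and $E\otimes_F(A,W)$ is non-degenerate. The given SP is one of them, by Lemma \ref{lem:lift} and by Proposition \ref{prop:QP} applied to each component of $\wt\Sigma$. (In the closed case the essential punctures $q$ of $\wt\tau$ lie over $p$ and have $n_q=n_p\geq6$.) By Lemma \ref{lem:covers}(2), all these SPs are $2$-acyclic. By Lemmas \ref{lem:basechange}(2) and \ref{lem:covers}(3), they are closed under mutation, up to exchanging the names of loops and folded sides.
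\end{proof}

\subsection{Uniqueness and the parity obstruction}

\begin{lemma}\label{lem:normalform}
Let $\tau$ be simple, and suppose that $\Sigma$ is not a monogon with $N=2$. If $(A,W)$ is a non-degenerate SP realizing $Q(\tau,\omega)$, then $A\cong A(\tau,\xi)$ for some cocycle $\xi$. If $\tau$ is also admissible, then $(A,W)\cong(A(\tau,\xi),W(\tau,\xi))$. The cocycle and the field automorphisms involved can be chosen independently of $W$.
\end{lemma}

\begin{proof}
For an arrow $a$ of $\oQ$, let $A'_a$ be the part of $A$ between the ends of $a$, including their folded sides. Suppose that one end of $a$ is regular, and let $j$ be the other end. If $j$ is regular or pending, then $A'_a$ is simple, and it is isomorphic to $A_a$ for a suitable $\xi_a\in H$. If $j$ is the loop of a self-folded triangle, then $A'_a$ consists of two arrows, each twisted by an element of $H$. An automorphism of the field at the folded side makes the two twists equal, and again $A'_a\cong A_a$. This automorphism affects only the triangle containing $a$. We have now dealt with all non-interior triangles, since two special sides and a boundary segment would form a monogon with $N=2$.

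Let $\alpha\beta\gamma$ be an interior triangle, with $\beta:i\to k$, $\alpha:k\to j$ and $k$ regular. Identify $A'_\alpha$ and $A'_\beta$ with $A_\alpha$ and $A_\beta$ as above, and put $\xi_\gamma=\xi_\alpha\xi_\beta$. Let $V$ be the component of $W$ in $A_\alpha A_\beta A'_\gamma$. Since $\tau$ is simple, the only arrows between $i$ and $j$ (and their folded sides) in the premutation at $k$ are those of $A_\alpha\otimes_LA_\beta$ and $A'_\gamma$. These two bimodules run in opposite directions and have the same dimension between each pair of vertices. As $\mu_k(A,W)$ is $2$-acyclic, they must cancel completely, which means that $V$ is perfect. So we can identify $A'_\gamma$ with $A_\gamma$ in such a way that $V=\alpha\beta\gamma$. This proves that $A\cong A(\tau,\xi)$.

Now let $\tau$ be admissible. Every $3$-cycle of $\oQ$ has an $f$-step, so by simplicity it is the cycle of a triangle. Hence the cubic part of $W$ is $W(\tau,\xi)$. For each $n\geq4$, the linear map $\psi\mapsto\delta_\psi W(\tau,\xi)$ is onto the space of potentials of degree $n$. Indeed, this may be checked over $E$, where it follows from Lemmas \ref{lem:lift} and \ref{lem:fstep} because $\wt\tau$ is admissible. If the lowest term of $W-W(\tau,\xi)$ has degree $n$ and equals $\delta_\psi W(\tau,\xi)$, then the automorphism $a\mapsto a-\psi(a)$ removes it. Since $\psi(a)$ has degree $n-2$, the successive composites of these automorphisms converge to a right-equivalence taking $W$ to $W(\tau,\xi)$.
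\end{proof}

\begin{prop}\label{prop:modelled}
Suppose that $\Sigma$ is not once-punctured closed, not the once-marked torus, and not a monogon with $N=2$. If $(A,W)$ is a non-degenerate SP realizing $Q(\tau,\omega)$, then $A$ is modelled on the lift of $\tau$ to some coloring.
\end{prop}

\begin{proof}
For the annulus with two marked points and $N=0$ there is no interior triangle, and the twists of the two arrows define a cocycle with $A=A(\tau,\xi)$. In all other cases there is a simple triangulation $\tau_0$. This follows from Lemma \ref{lem:simple}, except for the twice-punctured torus, where we take a square with both diagonals and identify opposite sides.

Mutate along a sequence of flips from $\tau$ to $\tau_0$. By Lemmas \ref{lem:normalform} and \ref{lem:lift}, the resulting species is modelled on $\wt{\tau_0}$ for a cover whose branch punctures have valency at least $3$ in $\tau_0$.

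Suppose that some puncture is a branch point. By Lemma \ref{lem:simple} it has valency $1$ in some triangulation. In a sequence of flips from $\tau_0$ to that triangulation, let $\tau_1$ be the first in which some branch puncture has valency at most $2$. A flip creates valency $1$ only from valency $2$, so the branch punctures are still essential in $\tau_1$. By Lemma \ref{lem:covers}(3), the species reached at $\tau_1$ is modelled on $\wt{\tau_1}$. By Lemma \ref{lem:covers}(2) it is not $2$-acyclic, a contradiction.

So the cover is a coloring. Mutate back from $\tau_0$ to $\tau$ and apply Lemma \ref{lem:covers}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
(1) As all triangulations are connected by flips, it suffices to prove existence for one of them. If $\partial\Sigma\neq\varnothing$ or $|\omega^{-1}(1)|$ is even, use \eqref{eq:parity}, Lemma \ref{lem:lift} and Proposition \ref{prop:exist}. On once-punctured closed surfaces, the SPs of \cite{GLF2} are non-degenerate, since by \cite[Theorem 7.1]{GLF2} their mutations correspond to flips. Conversely, on a closed surface with at least two punctures, a non-degenerate SP yields a coloring by Proposition \ref{prop:modelled}. So $|\omega^{-1}(1)|$ is even by \eqref{eq:parity}.

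(2) Choose an admissible triangulation $\tau_0$ that is simple or has acyclic quiver. The latter holds for monogons with $N=2$ and for the annulus of Lemma \ref{lem:simple}. Given two non-degenerate potentials on $A$, mutate both along the same flips from $\tau$ to $\tau_0$. By Lemma \ref{lem:basechange}, the resulting species are isomorphic $R$-$R$-bimodules. The two potentials are zero in the acyclic case, and are right-equivalent by Lemma \ref{lem:normalform} otherwise. Mutating back proves uniqueness.

The Jacobian algebra at $\tau_0$ is finite-dimensional, by acyclicity or by Theorem \ref{thm:corner}. Mutation preserves this property, by Lemma \ref{lem:basechange} and \cite[Corollary 6.6]{DWZ}.
\end{proof}

\begin{coro}\label{cor:admissible}
Let $\tau$ be admissible, and suppose that $\Sigma$ is neither the once-marked torus nor a monogon with $N=2$. Up to isomorphism, the non-degenerate SPs realizing $Q(\tau,\omega)$ are exactly the $(A(\tau,\xi),W(\tau,\xi))$. Their Jacobian algebras are Morita-equivalent to the algebras $\Lambda(\tau,\xi)$.
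\end{coro}

\begin{proof}
There are no essential punctures, so the cover of each cocycle is a coloring, and these SPs are non-degenerate by Proposition \ref{prop:exist}. The species of any non-degenerate SP is isomorphic to some $A(\tau,\xi)$, by Proposition \ref{prop:modelled} and Lemmas \ref{lem:lift} and \ref{lem:covers}(1). Now apply Theorems \ref{thm:existence}(2) and \ref{thm:corner}.
\end{proof}

\section{Clannish Jacobian algebras over an algebraically closed field}\label{sec:clannish}

Let $\Bbbk$ be an algebraic closure of $E$. A \emph{split clannish algebra} is a finite-dimensional clannish $\Bbbk$-algebra, with all $\sigma_a$ trivial, in which every $q_s$ is $x^2-1$. Such an algebra is basic, and its direct factors are again split clannish.

\subsection{Reduction to quadratic relations}

\begin{lemma}\label{lem:split}
If $\Lambda$ is a finite-dimensional semilinear clannish $F$-algebra, then $\Bbbk\otimes_F\Lambda$ is Morita-equivalent over $\Bbbk$ to a split clannish algebra.
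\end{lemma}

\begin{proof}
By finite-dimensionality, no vertex carries two special loops. So a vertex with a special loop $s$ has at most one further incoming arrow $b$ and one further outgoing arrow $a$. Both are ordinary, and $ab\in Z$ if both exist. Since $\Bbbk\otimes_FK=\Bbbk^{\Gal(K/F)}$, the algebra $\Bbbk\otimes_F\Lambda$ is given by a covering of $\Gamma$ with the lifted relations.

If $\sigma_s=1$, the lifts of $s$ are loops whose quadratics have distinct roots. A substitution $s\mapsto\lambda s+\mu$ turns these quadratics into $x^2-1$. It does not change the ideal generated by the zero-relations, in which $s$ occurs only inside $asb$.

If $\sigma_s\neq1$, then normality and the non-zero constant term force $\sigma_s^2=1$ and $q_s=x^2+c$ \cite[Lemma 2.1]{BTCB}. The lifts of $s$ then come in pairs of arrows that are mutually inverse up to a scalar. Identifying the two ends of each pair is a Morita equivalence. The new vertex has at most two incoming arrows $b,b'$ and two outgoing arrows $a,a'$, with $ab=a'b'=0$. So the result is clannish.
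\end{proof}

A finite-dimensional Jacobian algebra $\Lambda$ of a QP is $2$-Calabi--Yau tilted \cite{Am}. By \cite{KR}, it therefore has injective dimension at most $1$ as a left and as a right module over itself. Thus $\operatorname{Ext}^1(I,\Lambda)=\operatorname{Ext}^2(\Lambda/I,\Lambda)=0$ for every one-sided ideal $I$.

\begin{lemma}\label{lem:gorenstein}
Let $\Lambda$ be a split clannish algebra with connected quiver $\Gamma$, of injective dimension at most $1$ on both sides. Choose $Z$ so that none of its elements contains another. Then each ordinary arrow $a$ has at most one arrow $c$ with $ca\in Z$. Moreover, either $\Gamma$ is an oriented cycle of ordinary arrows, or all elements of $Z$ have length $2$.
\end{lemma}

\begin{proof}
Let $w$ be a permitted path whose last arrow is ordinary and ends at $i$. The left ideal $\ann(w)=\{x\in\Lambda e_i\mid xw=0\}$ is spanned by permitted paths. Since $\operatorname{Ext}^1(\Lambda w,\Lambda)=0$, every homomorphism $\ann(w)\to\Lambda$ is a right multiplication. We claim:
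\begin{equation}\label{eq:ann}
\text{if an ordinary arrow $c$ lies in $\ann(w)$, then $\ann(w)=\Lambda c$.}
\end{equation}
Indeed, $\ann(w)=\Lambda c\oplus I$, where the left ideal $I$ is spanned by the paths in $\ann(w)$ that do not start with $c$. The projection onto $\Lambda c$ is right multiplication by some $x\in e_i\Lambda e_i$. From $cx=c$ we see that the degree $0$ part of $x$ is $e_i$. So $x$ is invertible in $e_i\Lambda e_i$, and $Ix=0$ gives $I=0$. This proves \eqref{eq:ann} and the first assertion.

Call an element of $Z$ \emph{long} if it has length at least $3$. Write a long relation as $qw$, where $w$ ends with an ordinary arrow $b$ and $q$ starts with an arrow $d$. Then $db\notin Z$. If an ordinary arrow $c\neq d$ started at $h(b)$, we would have $cb\in Z$, and $q\in\ann(w)\setminus\Lambda c$ would contradict \eqref{eq:ann}. In particular $d$ is not a special loop, since the next arrow of $q$ would be such a $c$. There is then no special loop $s$ at $h(b)$, since $sb\notin Z$. By induction, a long relation consists of ordinary arrows, and exactly one arrow starts at each of its inner vertices. By symmetry, exactly one arrow ends at each of them.

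Let $a_n\cdots a_1$ be long, and put $w=a_n\cdots a_2$. Then $\ann(a_1)=\Lambda w$. If $\ann(w)\subseteq\ann(a_n)$, then $w\mapsto a_n$ defines a homomorphism $\ann(a_1)\to\Lambda$. For degree reasons it is not a right multiplication, which is impossible. So there is a path $q$ such that $qa_n$ is permitted and $qw$ is not. An element of $Z$ contained in $qw$ must contain $a_na_{n-1}$ and the first arrow of $q$. Hence $h(a_n)$ is an inner vertex of a long relation. By symmetry, so is $t(a_1)$.

The set of inner vertices of long relations is therefore closed under taking neighbors. If it is non-empty, it contains all vertices, and $\Gamma$ is an oriented cycle.
\end{proof}

\subsection{The exceptional triangulations}

The next result does not assume non-degeneracy.

\begin{prop}\label{prop:list}
Suppose that $\orb=\varnothing$ and that $\tau$ is not admissible. If there is a potential $S$ on $Q=Q(\tau)$ over $\Bbbk$ such that $\Jac(Q,S)$ is isomorphic to a split clannish algebra $\Lambda$, then one of the conditions {\rm(b)}, {\rm(c)}, {\rm(d)} of Theorem \ref{thm:main} holds.
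\end{prop}

\begin{proof}
We first fix notation for a puncture of valency $2$, if there is one. Its arcs $i,j$ are regular and lie in two triangles with clockwise sides $(a,i,j)$ and $(b,j,i)$. Here $a\neq b$, since the thrice-punctured sphere is excluded. The arrows of $Q$ at $i$ and $j$ are
\begin{equation}\label{eq:square}
a\to i\to b\to j\to a,
\end{equation}
with boundary segments omitted and loops duplicated. None of them has a parallel arrow, and no $2$-cycle of $\oQ$ passes through $a$ or $b$. If $a$ and $b$ are both boundary segments, then $\Sigma$ is a once-punctured digon and (b) holds. We set this case aside. Then deleting the $2$-cycles does not disconnect $\oQ$, so $Q$ is connected and Lemma \ref{lem:gorenstein} applies.

Suppose that $Q$ is an oriented cycle. If there is a puncture of valency $2$, then $Q$ is the cycle \eqref{eq:square}. So $a$ and $b$ are regular and their second triangles have two boundary sides, which makes $\Sigma$ a once-punctured square. Otherwise no arc is special, and the cycle $C_p$ of an essential puncture contains all arrows. Every triangle then has one corner at $p$ and one boundary side. In both cases (b) holds.

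We may now assume that $\Lambda$ is quadratic. Let $S_3$ be the cubic part of $S$. The algebra $\Lambda$ is isomorphic to the graded algebra of its radical filtration, and the quadratic relations of the latter are spanned by the cyclic derivatives of $S_3$. So we have a graded isomorphism
\[
\Lambda\cong\Bbbk Q/\langle\partial_\alpha S_3\mid\alpha\in Q_1\rangle.
\]
Each vertex of $\Gamma$ gives a \emph{class} of vertices of $Q$. The class consists of two \emph{twins} $\frac12(e\pm s)$ if the vertex carries a special loop $s$, and of one vertex otherwise. We record six properties.
\begin{enumerate}[(P1)]
\item Twins have the same numbers of arrows to and from every vertex.
\item If $\alpha\in Q_1$ has no parallel arrow, then the arrows $\beta$ with $\beta\alpha\neq0$ in $\Lambda$ all end in one class.
\item The degree $2$ part of $e_y\Lambda e_x$ is the direct sum, over all classes, of the spans of the paths through that class.
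\item A cycle of $Q$ whose arrows have no parallel arrows has two consecutive arrows with product zero whose common vertex has no twin.
\item A path $x\to y\to z$ is non-zero in $\Lambda$ unless there is an arrow $z\to x$.
\item The restriction of $S_3$ to any full subquiver has only nilpotent representations satisfying its cyclic derivatives. In particular, a $3$-cycle that is a full subquiver occurs in $S_3$.
\end{enumerate}
Properties (P1)--(P3) follow from the basis of permitted paths, and (P5) follows from the presentation above. Property (P6) holds because $\Lambda$ is finite-dimensional. For (P4), note that $c\cdot\frac12(e\pm s)\cdot d=\pm\frac12csd$ for ordinary arrows $c,d$. So if (P4) failed, all powers of the cycle would be non-zero.

\emph{Case 1: there is a puncture of valency $2$, and $a,b$ are both arcs.} Apply (P4) and (P5) to \eqref{eq:square}. Up to symmetry, $i$ has no twin and there is an arrow $b\to a$. This arrow lies in a triangle with clockwise sides $(b,a,c)$. If $c$ were an arc, then $j\to a\to i$ and $j\to a\to c$ would be non-zero by (P5), and $c$ would be a twin of $i$ by (P2). So $c$ is a boundary segment, and the three triangles form a twice-punctured monogon.

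\emph{Case 2: there is a puncture of valency $2$, and exactly one of $a,b$ is an arc, say $a$.} If $a$ is special, $\Sigma$ is a twice-punctured monogon. Otherwise let $(a,c,d)$ be its second triangle. If $c$ and $d$ are boundary segments, $\Sigma$ is a once-punctured triangle. So, reversing the orientation if necessary, we may assume that $c$ is an arc. By (P5) and (P2), $c$ and $i$ are twins. The arc $c$ is regular, since its folded side would otherwise be a third member of the class. By (P1), $a\to c$ is the only arrow of $Q$ at $c$.

If $c$ lies on no $2$-cycle of $\oQ$, then $d$ and the other two sides of the second triangle at $c$ are boundary segments. So $\Sigma$ is a once-punctured square. Otherwise $c$ and $d$ meet at a puncture of valency $2$, and the remaining side of their second triangle is a boundary segment. This is (d).

From now on there is no puncture of valency $2$, so no arrows of $\oQ$ are deleted.

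\emph{Case 3: some $C_p$ is a cycle $i\to j\to k\to i$ of regular arcs.} Let its triangles be $(i,j,k')$, $(j,k,i')$ and $(k,i,j')$. The sides $i',j',k'$ differ from $i,j,k$, and they are distinct because there are no $2$-cycles. If all three are boundary segments, $\Sigma$ is a once-punctured triangle. So suppose that $k'$ is an arc.

The paths of length $2$ from $j$ to $i$ pass through $k$, through $k'$, or through the folded side of $k'$ if there is one. There is only one arrow $i\to j$, so these paths satisfy a single relation. By (P6) it involves all of them. By (P3) their middle vertices lie in one class. Thus $k'$ is regular and is the twin of $k$.

Let $(j'',k',i'')$ be the second triangle at $k'$. By (P1), $i'$ and $i''$ are either the same arc or both boundary segments, and likewise for $j'$ and $j''$. So $\Sigma$ is a tetrahedron cut along none, one or both of the edges $i',j'$. The first is the sphere with four punctures, which is excluded. The second is (d), and the third is a once-punctured square.

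\emph{Case 4: some $C_p$ with $n_p=3$ passes through a special arc $k$.} Let $(x,k,y)$ be the proper triangle at $k$. Its sides are not all special, so $x$ and $y$ are regular and the third arrow of $C_p$ lies in a second triangle $(x,k',y)$. If $k'$ is a boundary segment, $\Sigma$ is a twice-punctured monogon. If $k'$ is special, $\Sigma$ is the excluded sphere with four punctures. Suppose that $k'$ is regular.

There are two arrows $y\to x$, and there are three paths of length $2$ from $x$ to $y$, through $k$, its folded side and $k'$. The coefficients in $S_3$ of the resulting $3$-cycles form a $2\times3$ matrix. Suppose that a $2\times2$ minor vanishes, and restrict to $x$, $y$ and the two corresponding middle vertices. Put $\Bbbk$ at these four vertices. Let the two arrows $y\to x$ act by a non-zero left null vector of the $2\times2$ block, and the two paths by a non-zero right null vector. All cyclic derivatives vanish on this representation, but it is not nilpotent, contrary to (P6).

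So all $2\times2$ minors are non-zero. The three paths are then non-zero in $\Lambda$ and span a line. By (P3), their three middle vertices lie in one class, which is impossible.

\emph{Case 5: $n_p\geq4$ for all essential punctures.} Every cycle of degree $3$ has an $f$-step. Let the group of linear changes of arrows act on the space of cubic potentials. By Lemma \ref{lem:fstep}, the orbit map of $W(\tau)$ has surjective differential, so this orbit is dense. For each $n$, the dimension of the degree $n$ part of $\Bbbk Q/\langle\partial_\alpha S'\rangle$ attains its minimum on a dense open set of cubic potentials $S'$, and hence at $W(\tau)$. This minimum is positive, because the subpaths of the powers of $C_p$ are permitted for $W(\tau)$. Taking $S'=S_3$, we find that $\Lambda$ is infinite-dimensional, a contradiction.
\end{proof}

\section{Main result: Morita equivalence between Jacobian and semilinear clannish algebras}\label{sec:main}

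\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Sufficiency.} Case (a) is Corollary \ref{cor:admissible}, apart from monogons with $N=2$, which fall under (c). The corollary also applies whenever $Q(\tau,\omega)$ is isomorphic to the weighted quiver of a triangulation satisfying its hypotheses, possibly on another surface. We use this repeatedly.

(b) For $n=2$ the Jacobian algebra is $L\times L$. Suppose that $Q(\tau)$ is an oriented cycle. In its complete semilinear path algebra, every non-zero element between two given vertices is a unit times a path. So the Jacobian algebra, which is finite-dimensional by Theorem \ref{thm:existence}(2), is defined by zero-relations and is semilinear clannish. The remaining quivers for $n=3$ are orientations of $A_3$, which come from the unpunctured hexagon. The remaining quivers for $n=4$ are the orientations of $D_4$ and the quiver formed by two $3$-cycles with a common arrow. Each of these arises from an orientation of $A_3$ by duplicating an end vertex, or from a $3$-cycle by duplicating a vertex. So each is the quiver of an admissible triangulation of the once-punctured square.

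(d) There are two such triangulations, related by the flip of the fifth arc. When this arc $a$ joins the two boundary points, $Q(\tau)$ is a star with two arrows into $a$ and two arrows out of $a$. This is also the quiver of an admissible triangulation that contains $a$ and has both loops based at the same point. Flipping $a$ keeps the latter admissible.

(c) If $\Sigma$ has two punctures, its admissible triangulations have as quiver a square with alternating orientation. So all its quivers come from the unpunctured annulus with two marked points on each boundary component.

If $\Sigma$ has two orbifold points, there are two vertices and $W=0$. For equal weights, the Jacobian algebra is a semilinear path algebra of the Kronecker quiver over $F$ or $E$. For different weights there is only one species, namely $A(\tau,\xi)$, and Theorem \ref{thm:corner} applies.

If $\Sigma$ has one puncture and one orbifold point, then $(A,W)$ is mutation-equivalent to a species on a path, with fields $(L,F,L)$ or $(L,E,L)$ and with zero potential. In the first case, $(A,W)$ realizes a triangulation of the unpunctured digon with two orbifold points of weight $4$, for the tower $F\subseteq F\subseteq L$. In the second case, automorphisms of the two outer fields make $L$ act centrally on the path. A mutation over $L$ is also a mutation over $F$. So $(A,W)$ is isomorphic to a non-degenerate SP over $L$, which realizes a triangulation of the unpunctured digon with two orbifold points of weight $1$, for the tower $L\subseteq E\subseteq E$. In both cases Corollary \ref{cor:admissible} applies.

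\emph{Necessity.} Suppose that $\Jac=\Jac(A,W)$ is Morita-equivalent to a semilinear clannish algebra. The latter has at most countable dimension over $F$, and hence so does $\Jac$. As a vector space, the complete algebra $\Jac$ is the product of its radical layers, so its dimension is finite or uncountable. Thus both algebras are finite-dimensional. By Lemmas \ref{lem:basechange} and \ref{lem:split}, the basic algebra $\Bbbk\otimes_F\Jac$ is a Jacobian algebra on $Q_A$ and is isomorphic to a split clannish algebra.

Assume first that $\Sigma$ is once-punctured closed. We count the paths of length $n$ in $Q_A$ in two ways. By Lemma \ref{lem:gorenstein}, each component is an oriented cycle or belongs to a quadratic split clannish algebra. In the second case its paths are as many as the paths of $\Gamma$ with $n$ ordinary arrows and no square of a special loop. Up to boundedly many choices, such a path is determined by recording which of the $n-1$ passages between consecutive ordinary arrows lie in $Z$. Runs of passages outside $Z$ have bounded length, by finite-dimensionality. So $Q_A$ has $o(2^n)$ paths of length $n$.

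On the other hand, this number is $\dim_FA^{\otimes n}$, which depends only on $Q(\tau,\omega)$. So it equals $\dim_F\eps\T_n\eps\geq\frac14\dim_F\T_n$, where $\T_n$ is the degree $n$ part of $\T$ for any cocycle. On a closed surface every arrow begins both an $f$-step and a $g$-step, so $\dim_F\T_n\geq2^{n-1}$. This is a contradiction.

Hence $\Sigma$ is not once-punctured closed. Suppose that (a) and (c) fail. By Proposition \ref{prop:modelled}, $Q_A\cong Q(\wt\tau)$ for some coloring. Let $\Sigma'$ be a component of $\wt\Sigma$. It has an essential puncture, so by Proposition \ref{prop:list} it satisfies (b), (c) or (d).

Suppose that $\Sigma'\to\Sigma$ has degree $2$. Then $\Sigma'$ has an even number of punctures and an even number of boundary marked points, so it is a twice-punctured digon. Thus $\Sigma$ has one boundary marked point, one puncture, and no orbifold point of weight $4$. The Riemann--Hurwitz formula $1=2\chi(\Sigma)-|\omega^{-1}(1)|$ shows that $\Sigma$ is a disc with one orbifold point of weight $1$. This is (c), contrary to our assumption.

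So the degree is $1$, and $\Sigma$ arises from $\Sigma'$ by turning some punctures of valency $1$ into orbifold points of weight $4$. As (c) fails for $\Sigma$, it fails for $\Sigma'$. In cases (b) and (d) all punctures of $\Sigma'$ are essential. So $\Sigma=\Sigma'$, and (b) or (d) holds.
\end{proof}

\begin{remark}\label{rem:completion}
For a once-punctured closed surface, the Jacobian algebra of \cite{BTLF} is complete and infinite-dimensional, whereas $\Lambda(\tau,\xi)$ has countable dimension. So in this case the equivalence of \cite[Theorem 1]{BTLF} must be read with $\widehat\Lambda(\tau,\xi)$ in place of $\Lambda(\tau,\xi)$, and Theorem \ref{thm:corner} proves it in that form. The finite-dimensional modules over the Jacobian algebra then correspond to the finite-dimensional $\Lambda(\tau,\xi)$-modules killed by all paths of large degree. For surfaces with boundary, Theorem \ref{thm:existence}(2) shows that allowing completed algebras would not change Theorem \ref{thm:main}. We do not address the completed version of Theorem \ref{thm:main} for closed surfaces.
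\end{remark}

\begin{thebibliography}{GLFS}

\bibitem[Am]{Am} C.~Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier \textbf{59} (2009).

\bibitem[BTCB]{BTCB} R.~Bennett-Tennenhaus, W.~Crawley-Boevey, \emph{Semilinear clannish algebras}, arXiv:2204.12138.

\bibitem[BTLF]{BTLF} R.~Bennett-Tennenhaus, D.~Labardini-Fragoso, \emph{Semilinear clannish algebras arising from surfaces with orbifold points}, arXiv:2303.05326.

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Functorial filtrations II: clans and the Gelfand problem}, J. London Math. Soc. \textbf{40} (1989).

\bibitem[DWZ]{DWZ} H.~Derksen, J.~Weyman, A.~Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. \textbf{14} (2008).

\bibitem[Fei]{Fei} J.~Fei, \emph{Ramified quivers with potentials, monodromy characters, and cluster bases I}, arXiv:2610.09868.

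\bibitem[FeST]{FeST} A.~Felikson, M.~Shapiro, P.~Tumarkin, \emph{Cluster algebras and triangulated orbifolds}, Adv. Math. \textbf{231} (2012).

\bibitem[FST]{FST} S.~Fomin, M.~Shapiro, D.~Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. \textbf{201} (2008).

\bibitem[GE]{GE} A.~Garcia Elsener, \emph{Monomial Gorenstein algebras and the stably Calabi--Yau property}, arXiv:1807.07018.

\bibitem[GLFS]{GLFS} C.~Gei\ss, D.~Labardini-Fragoso, J.~Schr\"oer, \emph{The representation type of Jacobian algebras}, Adv. Math. \textbf{290} (2016).

\bibitem[GLF1]{GLF1} J.~Geuenich, D.~Labardini-Fragoso, \emph{Species with potential arising from surfaces with orbifold points of order 2, Part I: one choice of weights}, arXiv:1507.04304.

\bibitem[GLF2]{GLF2} J.~Geuenich, D.~Labardini-Fragoso, \emph{Species with potential arising from surfaces with orbifold points of order 2, Part II: arbitrary weights}, arXiv:1611.08301.

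\bibitem[KR]{KR} B.~Keller, I.~Reiten, \emph{Cluster-tilted algebras are Gorenstein and stably Calabi--Yau}, Adv. Math. \textbf{211} (2007).

\bibitem[LF1]{LF1} D.~Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces}, Proc. London Math. Soc. \textbf{98} (2009).

\bibitem[LF4]{LF4} D.~Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces, part IV: Removing boundary assumptions}, arXiv:1206.1798.

\bibitem[La]{La} S.~Ladkani, \emph{On Jacobian algebras from closed surfaces}, arXiv:1207.3778.

\bibitem[QZ]{QZ} Y.~Qiu, Y.~Zhou, \emph{Cluster categories for marked surfaces: punctured case}, arXiv:1311.0010.

\end{thebibliography}

\end{document}
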